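\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\begin{frontmatter}
\title{Reduction of elementary first integrals is undecidable in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a polynomial vector field with rational coefficients and known Darbouxian first integrals. In the plane, one can compute a shortest elementary first integral, i.e.\ one written with the fewest exponentials and logarithms. We prove that no algorithm does so in dimension three, even when two independent first integrals are supplied and the least length is known to be one of two consecutive integers. In arbitrary dimension, the same construction shows that one cannot decide whether $X$ reduces to a first order equation, nor whether a pencil of vector fields has a member with a rational first integral. The proofs are reductions of Hilbert's tenth problem over $\Q$, in which all the unknowns are stored in a single algebraic number.
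\end{abstract}
\end{frontmatter}

\section{Introduction}

We study differential systems
$$(S)\qquad \dot x_i=A_i(x_1,\dots,x_d),\qquad A_i\in\Q[x_1,\dots,x_d],\quad i=1\dots d,$$
and write $X=(A_1,\dots,A_d)\neq 0$ and $D=\sum A_i\partial_i$. A \emph{first integral} is a non constant meromorphic function $\mathcal F$ on a ball of $\C^d$ with $D\mathcal F=0$. It is
\begin{itemize}
\item \emph{rational} if it lies in $K=\C(x_1,\dots,x_d)$;
\item \emph{Darbouxian} if $d\mathcal F$ is a rational $1$-form;
\item \emph{elementary of length at most $r$} if it lies in a tower of fields of meromorphic functions $E_0\subset\dots\subset E_r$, where $E_0$ is finite over $K$, $E_i$ is finite over $E_{i-1}(t_i)$, and $t_i$ is an exponential or a logarithm of an element of $E_{i-1}$.
\end{itemize}
Let $\lambda(X)$ be the least length of an elementary first integral. It is zero exactly when a rational first integral exists.

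The planar case is by now well explored. Prelle and Singer \cite{PS} described the shape of elementary first integrals, and Ch\`eze and Combot \cite{CC} compute symbolic first integrals of bounded degree. Combot \cite{Co} posed the reduction problem, which is to pass from a known symbolic first integral to a simpler one whenever possible, and solved it apart from one elliptic case. Huang, Liu and Zhang \cite{HLZ} then decided the existence of a rational first integral for every planar vector field, which covers that case. In particular, one Darbouxian first integral suffices to compute $\lambda(X)$ in the plane (Section 2).

We show that this fails in the next dimension. Our reductions start from Hilbert's tenth problem over $\Q$. By the recent preprint \cite{H10}, no algorithm decides whether a polynomial with integer coefficients, in any number of variables, has a rational zero. Only the last sentence of each theorem depends on \cite{H10}.

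\begin{thm}\label{thm1}
From a polynomial $P$ with integer coefficients one can compute a vector field $X\in\Q[x_1,x_2,x_3]^3$, two independent Darbouxian first integrals of $X$, and an integer $r$, such that
$$\lambda(X)=r\ \text{ if $P$ has a rational zero},\qquad \lambda(X)=r+1\ \text{ otherwise}.$$
Hence no algorithm computes a shortest elementary first integral in dimension three, even from two independent Darbouxian ones.
\end{thm}

To use the planar algorithms on a larger system, one would look for a planar quotient. We say that $X$ \emph{reduces to a first order equation} if there are algebraically independent $u,w\in K$ and polynomials $(A,B)\neq(0,0)$ such that
\begin{equation}\label{red}\tag{Red}
A(u,w)\,Dw=B(u,w)\,Du .
\end{equation}

\begin{thm}\label{thm2}
From $P$ one can compute a dimension $d$, a vector field $X\in\Q[x_1,\dots,x_d]^d$ and $d-1$ independent Darbouxian first integrals of $X$, such that $X$ reduces to a first order equation if and only if $P$ has a rational zero. Hence reducibility to a first order equation is undecidable.
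\end{thm}

\begin{thm}\label{thm3}
From $P$ one can compute two polynomial vector fields $X_0,X_1$ with rational coefficients, such that $X_0+tX_1$ has a rational first integral for some $t\in\C$ if and only if $P$ has a rational zero. Hence the Poincar\'e problem for pencils, in arbitrary dimension, is undecidable.
\end{thm}

Hilbert's tenth problem has been applied before to power series solutions of differential equations \cite{DL}, and to linear equations with an unbounded number of parameters \cite{Bo}. Theorems \ref{thm1} and \ref{thm2} involve no parameter, and Theorem \ref{thm3} only one. We rely on two known devices: the method of differential forms of Ax and Rosenlicht \cite{Ax,Ro}, and the translation of polynomial equations into rank conditions, as in \cite{BFS}. The new step, Proposition \ref{core}, realizes a rank condition in any number of unknowns by the slope of one line of $\C^2$.

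Section 2 expresses $\lambda(X)$ through residues, and Section 3 builds the residues we need. The three theorems are proved in Sections 4, 5 and 6.\\

Notations: $\Omega_{E/k}$ is the space of K\"ahler differentials of a field extension. For a finite family $c=(c_j)$, $\rk c$ is the dimension of its $\Q$-span. If $\rk c=\rho$, we can write $c=\sum_{l=1}^\rho\gamma_l\nu_l$, with $\gamma_l$ linearly independent over $\Q$ and $\nu_l$ linearly independent integer vectors. Then
$$\sum_j c_j\frac{df_j}{f_j}=\sum_{l=1}^\rho\gamma_l\frac{dy_l}{y_l},\qquad y_l=\prod_j f_j^{\nu_{l,j}}.$$
We call this operation \emph{regrouping}.

\section{Length of elementary first integrals}

Recall that a closed rational $1$-form on $\C^d$ can be written
\begin{equation}\label{closed}
\omega=dh+\sum_j c_j\frac{df_j}{f_j},\qquad h\in K,\quad c_j\in\C,
\end{equation}
where the $f_j$ are pairwise non proportional irreducible polynomials. We put $\rk\omega=\rk c$.

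\begin{lem}[{\cite[Proposition 4]{Ro}}]\label{ros}
Let $k\subset E$ be fields of characteristic zero, $\gamma_1,\dots,\gamma_\rho\in k$ linearly independent over $\Q$, $y_l\in E^*$ and $h\in E$. If $dh+\sum\gamma_l\,dy_l/y_l=0$ in $\Omega_{E/k}$, then all the $y_l$ are algebraic over $k$.
\end{lem}

\begin{lem}\label{flat}
Let $E/\C$ be finitely generated of transcendence degree $e$, and let $D\neq0$ be a $\C$-derivation of $E$. Let $\theta_1,\dots,\theta_{e-1}\in\Omega_{E/\C}$ be closed, linearly independent over $E$, and zero on $D$. Then any closed $\eta$ with $\eta(D)=0$ can be written $\eta=\sum h_i\theta_i$ with $Dh_i=0$.
\end{lem}

\begin{proof}
The $\theta_i$ form a basis of the annihilator of $D$, so $\eta=\sum h_i\theta_i$. Contracting $0=d\eta=\sum dh_i\wedge\theta_i$ with $D$ gives $\sum D(h_i)\theta_i=0$.
\end{proof}

\begin{prop}\label{length}
Assume that $X$ has no rational first integral. Let $\omega_1,\dots,\omega_{d-1}$ be closed rational forms, zero on $X$, with $\omega_1\wedge\dots\wedge\omega_{d-1}\neq0$, and let $\mathcal V$ be their $\C$-span. Then
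$$\lambda(X)=\min\{\rk\omega:\ \omega\in\mathcal V,\ \omega\neq0\}.$$
\end{prop}

\begin{proof}
Regrouping \eqref{closed} for a non zero $\omega\in\mathcal V$ gives a first integral $h+\sum\gamma_l\log y_l$ of length at most $\rk\omega$.

For the other inequality, take a tower of length $r=\lambda(X)$ containing a first integral. If an element killed by $D$ is algebraic over a $D$-stable field, then $D$ kills the coefficients of its minimal polynomial. So a finite extension of a field without first integrals has none. By minimality it follows that $r\geq1$, that each $t_i$ is transcendental over $E_{i-1}$, that $E=E_{r-1}$ has no first integral, and that $E(t_r)$ has one.

The criteria for new constants in a primitive or hyperexponential extension \cite[Theorems 5.1.1 and 5.1.2]{Br} now apply.
\begin{itemize}
\item If $t_r=\log v$, then $Dv/v=Du$ for some $u\in E$.
\item If $t_r=\exp u_0$, then $Dv/v=Du$ for some $v\in E^*$, where $u$ is a positive integer multiple of $u_0$.
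\end{itemize}
In both cases the function $\log v-u$ is not constant, since $t_r$ is transcendental over $E$.

For $i<r$, write the $i$th step as $v_i=\exp u_i$, where $t_i$ is $u_i$ or $v_i$, and put $\theta_i=dv_i/v_i-du_i\in\Omega_{E/\C}$. These forms are closed and vanish on every $\partial_j$, hence on $D$. The space $\Omega_{E/\C}$ has the basis $dx_1,\dots,dx_d,dt_1,\dots,dt_{r-1}$, and $\theta_i$ is a non zero multiple of $dt_i$ plus a combination of earlier basis elements. Thus the $\omega_j$ and the $\theta_i$ together satisfy the hypotheses of Lemma \ref{flat}. As the kernel of $D$ in $E$ is $\C$, we get
\begin{equation}\label{rel}
\frac{dv}{v}-du=\omega+\sum_{i<r}g_i\theta_i,\qquad \omega\in\mathcal V,\quad g_i\in\C .
\end{equation}
The left hand side is non zero on some $\partial_j$, so $\omega\neq0$.

Write $\omega$ as in \eqref{closed}, and let $\Gamma=\Q+\sum\Q g_i$, a space of dimension at most $r$. Suppose that some $c_j$ is not in $\Gamma$. Extend a basis of $\Gamma$ to a basis of $\Gamma+\sum\Q c_j$, scaled so that $1$, the $g_i$ and the $c_j$ have integer coordinates. Collect the logarithmic terms of \eqref{rel} along this basis. One of the added basis elements is then the coefficient of $dy/y$, where $y$ is a non trivial product of powers of the $f_j$. Lemma \ref{ros} with $k=\C$ makes $y$ constant, which is absurd. So all the $c_j$ lie in $\Gamma$, and $\rk\omega\leq r$.
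\end{proof}

For $d=2$ the space $\mathcal V$ is a line, so the following algorithm is correct.\\

\noindent\underline{\sf ShortestPlanar}\\
\textsf{Input:} A planar vector field $X$ and a closed rational form $\omega\neq0$ with $\omega(X)=0$, both over $\Q$.\\
\textsf{Output:} An elementary first integral of length $\lambda(X)$.
\begin{enumerate}
\item Test for a rational first integral (\cite[Theorem 3]{Co} or \cite[Theorem 1.1]{HLZ}). If there is one, return it.
\item Write $\omega$ as in \eqref{closed}, regroup, and return $h+\sum\gamma_l\log y_l$.
\end{enumerate}

We now introduce vector fields with prescribed residues. Let $U\subset\overline\Q$ be finite. For $u\in U$ and $c\in\C^U$, put
$$\ell_u=x_1+ux_2+\dots+u^{d-1}x_d+u^d,\qquad \omega_c=\sum_{u\in U}c_u\frac{d\ell_u}{\ell_u}.$$

\begin{lem}\label{wedge}
If $c^1,\dots,c^s\in\C^U$ are linearly independent and $s\leq d$, then $\omega_{c^1}\wedge\dots\wedge\omega_{c^s}\neq0$.
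\end{lem}

\begin{proof}
Choose $u_1,\dots,u_s$ on which the $s\times s$ minor of the $c^i$ is not zero. A point of $\C^d$ represents a monic polynomial of degree $d$, and $\ell_u$ is its value at $u$. So there is a point where $\ell_{u_1},\dots,\ell_{u_s}$ vanish and no other $\ell_u$ does. Multiply the wedge product by $\ell_{u_1}\cdots\ell_{u_s}$ and evaluate it there. The result is the minor times $d\ell_{u_1}\wedge\dots\wedge d\ell_{u_s}$, which is non zero by Vandermonde.
\end{proof}

Let $V\subset\C^U$ have a basis $c^1,\dots,c^{d-1}$. We define $X_V$ as the vector of signed maximal minors of the coefficient matrix of $\omega_{c^1},\dots,\omega_{c^{d-1}}$, with denominators cleared. By Lemma \ref{wedge} it is not zero, and the $\int\omega_{c^i}$ are independent Darbouxian first integrals of it.

Suppose that $U$ is Galois stable. Call $c\in\overline\Q^U$ \emph{equivariant} if $c_{\varphi(u)}=\varphi(c_u)$ for every automorphism $\varphi$ of $\overline\Q$. If the $c^i$ are equivariant, then the $\omega_{c^i}$ and $X_V$ have rational coefficients.

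\begin{lem}\label{norat}
If $V\cap\Q^U=0$, then $X_V$ has no rational first integral.
\end{lem}

\begin{proof}
Let $C$ be the kernel of $D$ in $K$, and suppose $f\in C\setminus\C$. By Lemma \ref{flat}, $df=\sum c_u\,d\ell_u/\ell_u$ for a non zero $c\in C^U$. This form vanishes in $\Omega_{K/C}$. After regrouping, Lemma \ref{ros} gives a non zero integer vector $\nu$ such that $\prod\ell_u^{\nu_u}$ is algebraic over $C$, and so is killed by $D$. The $d$ forms $\omega_\nu,\omega_{c^1},\dots,\omega_{c^{d-1}}$ then vanish on $X_V$, so their wedge product is zero. By Lemma \ref{wedge}, $\nu\in V$, a contradiction.
\end{proof}

\section{Construction of the residues}

We first make the Diophantine problem homogeneous, by an argument due to R.~M.~Robinson (see \cite{Ma}).

\begin{lem}\label{quad}
From $P$ one can compute a finite set $\mathcal Q$ of rational quadratic forms, in $p\geq4$ variables, with a non trivial common rational zero if and only if $P$ has a rational zero.
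\end{lem}

\begin{proof}
With new variables for monomials, $P=0$ becomes a system of equations of degree at most $2$ in $y_1,\dots,y_s$. Homogenize each of them to degree $2$ with a variable $y_0$, and add
$$u^2-2v^2=y_0^2,\qquad u^2=y_0^2+\dots+y_s^2+z_1^2+z_2^2+z_3^2+z_4^2 .$$
In a rational solution with $y_0=0$ we have $u=v=0$, so all the variables vanish. Hence a non trivial solution gives a zero of $P$.

Conversely, given a zero of $P$, take $y_0=1$ and a solution of Pell's equation with $u$ large. The $z_i$ exist because every positive rational number is a sum of four rational squares.
\end{proof}

\noindent\underline{\sf Encode}\\
\textsf{Input:} A polynomial $P$ with integer coefficients.\\
\textsf{Output:} A Galois stable set $U$, equivariant vectors $a,b\in\overline\Q^U$, and an integer $k$.
\begin{enumerate}
\item Compute $\mathcal Q$. Let $W$ be the space of symmetric rational $p\times p$ matrices $S$ with $\sum q_{ij}S_{ij}=0$ for every $q=\sum q_{ij}z_iz_j\in\mathcal Q$.
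\item Let $M$ be the space of $p\times(p+1)$ matrices $(z\,|\,S)$ with $z\in\Q^p$ and $S\in W$, the columns being numbered $0\dots p$. Compute a basis $w^1,\dots,w^m$ of $M$.
\item For $1\leq i\leq p$ and $0\leq j\leq p$, put
$$\alpha_i=T^{2\cdot3^{i}},\qquad\beta_i=T^{2\cdot3^{p+i}},\qquad\mu_j=T^{2\cdot3^{2p+1+j}}.$$
To $w\in M$ attach the odd polynomials
$$a_w(T)=T\sum_{i,j}w_{ij}\alpha_i\mu_j,\qquad b_w(T)=T\sum_{i,j}w_{ij}\beta_i\mu_j .$$
Let $N\geq2$ bound all their degrees, and put $n=N+1$.
\item Find an even polynomial $G\in\Q[T]$ of degree $2n$, with distinct roots $\pm\xi_1,\dots,\pm\xi_n$, whose Galois group consists of all signed permutations of the $\xi_\sigma$.
\item Choose an integer $H>2\max|\xi_\sigma|$. Return $k=mn$ and
$$U=\{\xi+iH:\ G(\xi)=0,\ 1\leq i\leq m\},\qquad a_{\xi+iH}=a_{w^i}(\xi),\quad b_{\xi+iH}=b_{w^i}(\xi).$$
\end{enumerate}

The generic even polynomial has the Galois group required in step 4. So a suitable $G$ exists by Hilbert's irreducibility theorem, and enumeration finds it because Galois groups are computable. By uniqueness of expansions in base $3$, distinct monomials of degree at most $2$ in each of the $\alpha_i,\beta_i,\mu_j$ give distinct powers of $T$. In identities of such degrees we may therefore treat these quantities as independent variables.

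Let $\Lambda\subset\C^2$ be the $\Q$-span of the pairs $(a_u,b_u)$. As the polynomials $a_w,b_w$ are odd, $\Lambda$ is the image of
$$\Phi:M^n\to\C^2,\qquad\Phi(w_1,\dots,w_n)=\Big(\sum_\sigma a_{w_\sigma}(\xi_\sigma),\ \sum_\sigma b_{w_\sigma}(\xi_\sigma)\Big).$$
From now on a \emph{line} is a complex line through the origin of $\C^2$.

\begin{prop}\label{core}
\begin{enumerate}
\item[(i)] The map $\Phi$ is injective, so $\dim_\Q\Lambda=k$.
\item[(ii)] Let $w,w'\in M^n$ be linearly independent. Then $\Phi(w),\Phi(w')$ lie on a common line if and only if $w,w'$ both vanish outside a single index $\sigma$, and
$$w_\sigma=zy^\intercal,\qquad w'_\sigma=zy'^\intercal\qquad\text{for some }z\in\Q^p,\ y,y'\in\Q^{p+1}.$$
\item[(iii)] The maximum of $\dim_\Q(\Lambda\cap L)$ over all lines $L$ is $2$ if $P$ has a rational zero, and $1$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose $\Phi(w)=0$. Applying the automorphism which changes only the sign of $\xi_\sigma$ gives $a_{w_\sigma}(\xi_\sigma)=0$. As $\xi_\sigma$ has degree $2n>N$, we get $a_{w_\sigma}=0$, and so $w_\sigma=0$.

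(ii) For a matrix $zy^\intercal$, the polynomials $a$ and $b$ are $\sum z_i\alpha_i$ and $\sum z_i\beta_i$ multiplied by the same factor $T\sum y_j\mu_j$. So the condition is sufficient.

Conversely, assume $\det(\Phi(w),\Phi(w'))=0$. Expand the determinant and decompose it under the group $\{\pm1\}^n$ of sign changes. The terms involving both $\xi_\sigma$ and $\xi_\tau$, for $\sigma\neq\tau$, transform by the character $\epsilon_\sigma\epsilon_\tau$. The terms involving a single root are invariant. These characters are distinct, so for $\sigma\neq\tau$ the polynomial
$$a_{w_\sigma}(T_1)b_{w'_\tau}(T_2)-a_{w'_\sigma}(T_1)b_{w_\tau}(T_2)+b_{w'_\sigma}(T_1)a_{w_\tau}(T_2)-b_{w_\sigma}(T_1)a_{w'_\tau}(T_2)$$
vanishes at $(\xi_\sigma,\xi_\tau)$. It has degree at most $N$ in each variable. Since $\xi_\sigma$ has degree $2n>N$ over $\Q$, and $\xi_\tau$ has degree $2n-2>N$ over $\Q(\xi_\sigma)$, it is the zero polynomial. The $a$'s and the $b$'s have no monomial in common, so the first two terms cancel. This means
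$$(w_\sigma)_{ij}\,(w'_\tau)_{i'j'}=(w'_\sigma)_{ij}\,(w_\tau)_{i'j'}\qquad\text{for all }i,j,i',j'.$$
View $w,w'$ as the two rows of a matrix with $n$ blocks of columns. We have shown that any two columns in different blocks are linearly dependent. If two blocks were non zero, all the columns would be proportional, and $w,w'$ would be dependent. Thus only one block $\sigma$ is non zero.

The determinant is now the value at $\xi_\sigma$ of $a_{w_\sigma}b_{w'_\sigma}-a_{w'_\sigma}b_{w_\sigma}$. This polynomial has degree at most $2N<2n$, so it is zero. Introduce the linear forms $R_i=\sum_j(w_\sigma)_{ij}\mu_j$ and $R'_i=\sum_j(w'_\sigma)_{ij}\mu_j$. The coefficient of $\alpha_i\beta_{i'}$ gives
\begin{equation}\label{rows}
R_iR'_{i'}=R'_iR_{i'}\qquad\text{in }\Q[\mu_0,\dots,\mu_p].
\end{equation}
Suppose that $R_i,R_{i'}$ are linearly independent for some $i,i'$. Then $R_i$ divides $R'_i$, so $R'_i=cR_i$ with $c\in\Q$. Equation \eqref{rows}, for this $i$ and all $i'$, then gives $w'=cw$, which is excluded. Hence $w_\sigma=zy^\intercal$ has rank one. Now \eqref{rows} reads $z_iR'_{i'}=z_{i'}R'_i$, so $w'_\sigma=zy'^\intercal$.

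(iii) By (ii), if $\Phi^{-1}(L)$ has dimension at least $2$, then it equals
$$M_z=\{zy^\intercal:\ y\in\Q^{p+1}\}\cap M,$$
placed in one index $\sigma$, for some $z\neq0$. Conversely, $\Phi$ maps every such space into a line. Write $y=(y_0,\bar y)$. Then $zy^\intercal\in M$ if and only if $z\bar y^\intercal\in W$. This holds if and only if $\bar y=cz$ with $c\,q(z)=0$ for all $q\in\mathcal Q$. So $\dim M_z$ is $2$ when $z$ is a common zero of $\mathcal Q$, and $1$ otherwise. We conclude with Lemma \ref{quad}.
\end{proof}

\section{Reduction of Darbouxian first integrals in dimension three}

\begin{proof}[Proof of Theorem \ref{thm1}]
Run \underline{\sf Encode}, and take $d=3$ and $V=\C a+\C b$. For $(s,s')\neq(0,0)$, the $\Q$-span of the entries of $sa+s'b$ is the image of $\Lambda$ by the linear form $(A,B)\mapsto sA+s'B$. If $L$ is the kernel of this form, we obtain
\begin{equation}\label{rank}
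\rk(sa+s'b)=k-\dim_\Q(\Lambda\cap L).
\end{equation}
By Proposition \ref{core}, this is at least $k-2\geq2$. So $V$ has dimension $2$ and contains no non zero rational vector.

The vector field $X=X_V$ has rational coefficients and the independent first integrals $\int\omega_a$ and $\int\omega_b$. By Lemma \ref{norat} it has no rational first integral. Proposition \ref{length} and \eqref{rank} give
$$\lambda(X)=k-\max_L\dim_\Q(\Lambda\cap L).$$
By Proposition \ref{core}(iii), the theorem holds with $r=k-2$.
\end{proof}

Remark that \eqref{rank} already has a consequence in one variable. Take $f=\sum a_u/(x+u)$ and $g=\sum b_u/(x+u)$, which lie in $\Q(x)$. Comparing residues shows that $\rk(sa+s'b)$ is the least number of logarithms of rational functions needed to integrate $sf+s'g$. So the minimum of this number over the non zero combinations of two rational functions is not computable either.\\

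\noindent\textbf{Example of a hidden cancellation}\\
The output of \underline{\sf Encode} is very large, but the mechanism can be seen on four planes $\ell_1,\dots,\ell_4$, if we allow irrational coefficients. Consider the vector field with first integrals
\begin{align*}
\mathcal F_1&=(1+\sqrt5)\log\ell_1+\sqrt3\log\ell_2+\sqrt5\log\ell_3,\\
\mathcal F_2&=\sqrt2\log\ell_1+(\sqrt6+\sqrt7)\log\ell_2+\sqrt7\log\ell_4 .
\end{align*}
Both have residues of rank $3$. The space $\Lambda$ has the basis $(1,\sqrt2)$, $(\sqrt3,\sqrt6)$, $(\sqrt5,0)$, $(0,\sqrt7)$. The first two vectors lie on one line, and accordingly
$$\sqrt2\,\mathcal F_1-\mathcal F_2=\sqrt{10}\,\log(\ell_1\ell_3)-\sqrt7\,\log(\ell_2\ell_4).$$
A line meeting $\Lambda$ in dimension at least $3$ would meet non trivially both the span of the first two vectors and the span of the last two. This is impossible because $\sqrt{10/7}\notin\Q$. So $\lambda=2$.

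\section{Reduction to a first order equation}

\begin{lem}\label{factor}
Let $d\geq3$, and let $V\subset\C^U$ have dimension $d-1$, with $V\cap\Q^U=0$. Then $X_V$ reduces to a first order equation if and only if $V$ contains a vector of rank $2$.
\end{lem}

\begin{proof}
If $c\in V$ has rank $2$, regrouping gives $\omega_c=\gamma_1du/u+\gamma_2dw/w$. By Lemma \ref{wedge}, $u$ and $w$ are algebraically independent. The identity $\omega_c(X_V)=0$ is then an equation \eqref{red}.

Conversely, assume \eqref{red}, and put $\eta=A(u,w)dw-B(u,w)du$. This form is non zero, vanishes on $X_V$, and satisfies $\eta\wedge d\eta=0$. After multiplying it by a rational function and renumbering the basis of $V$, we have
$$\eta=\omega_{c^1}+\sum_{j\geq2}h_j\omega_{c^j},\qquad h_j\in K.$$
Contracting $\eta\wedge d\eta=0$ with $X_V$ shows that $\sum_{j\geq2}D(h_j)\omega_{c^j}$ is a multiple of $\eta$. It has no term in $\omega_{c^1}$, so it is zero. By Lemma \ref{norat} the $h_j$ are constants, and thus $\eta=\omega_c$ with $c\in V\setminus\{0\}$.

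This form vanishes in $\Omega_{K/\C(u,w)}$. Regroup it as $\sum_{l\leq\rho}\gamma_l\,dy_l/y_l$, with $\rho=\rk c$. By Lemma \ref{ros}, all the $y_l$ are algebraic over $\C(u,w)$. If $\rho\geq3$, then $y_1,y_2,y_3$ would be algebraically independent by Lemma \ref{wedge}, a contradiction. The case $\rho=1$ is excluded by $V\cap\Q^U=0$. So $\rho=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Run \underline{\sf Encode}. Let $u\mapsto\bar u$ be the involution $\xi+iH\mapsto-\xi+iH$ of $U$, and put
$$V=\Big\{c\in\C^U:\ c_{\bar u}=-c_u\text{ for all }u,\quad\sum_u c_ua_u=\sum_u c_ub_u=0\Big\}.$$
The equivariant vectors form a $\Q$-structure on $\C^U$. The involution preserves this structure, and the two linear forms take rational values on it. So linear algebra over $\Q$ gives an equivariant basis of $V$.

The pairs $(a_u,b_u)$ for $u=\xi_\sigma+iH$ form a basis of $\Lambda$. Keeping only these coordinates identifies $V$ with the kernel of the natural map $\Lambda\otimes_\Q\C\to\C^2$, and identifies $\rk c$ with the rank of the corresponding tensor. This map is onto, because $\Lambda$ is not contained in a line. So $\dim V=k-2$, and we take $d=k-1\geq3$ and $X=X_V$.

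The kernel contains no tensor $e\otimes\gamma$ of rank one, so $V\cap\Q^U=0$. It contains a tensor $e_1\otimes\gamma_1+e_2\otimes\gamma_2$ of rank two exactly when two $\Q$-independent elements of $\Lambda$ lie on a common line. Proposition \ref{core}(iii) and Lemma \ref{factor} finish the proof.
\end{proof}

\section{Rational first integrals in a pencil}

\begin{proof}[Proof of Theorem \ref{thm3}]
We keep the notations of \underline{\sf Encode}. For $z\in\Q^p$, write $a_z,b_z$ for the polynomials attached to $(z\,|\,0)\in M$. Let $S^1,\dots,S^e$ be a basis of $W$, and let $S_j$ denote the $j$th column of a matrix $S$. For $i=1\dots e$, put
$$g_i(x,t,T)=\sum_{j=1}^p x^j\big(a_{S^i_j}(T)+t\,b_{S^i_j}(T)\big)+\sum_{l=0}^{n-1}x^{p+in+l}\,T^{2l}.$$
Consider the system
\begin{equation}\label{pencil}
\dot x=1,\qquad\dot Y_{i,\xi}=g_i(x,t,\xi)\,Y_{i,\xi}\qquad(1\leq i\leq e,\ G(\xi)=0).
\end{equation}
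Make the invertible linear change of variables $Y_{i,\xi}=\sum_{l<2n}y_{i,l}\,\xi^l$. The matrices of the system become those of multiplication by $g_i$ modulo $G(T)$. So \eqref{pencil} becomes a pencil $X_0+tX_1$ with rational coefficients.

Fix $t\in\C$. We claim that \eqref{pencil} has a rational first integral if and only if
\begin{equation}\label{reson}
\sum_{i,\xi}\nu_{i,\xi}\,g_i(x,t,\xi)=0\qquad\text{for some non zero integer vector }\nu .
\end{equation}
If \eqref{reson} holds, then $\prod Y_{i,\xi}^{\nu_{i,\xi}}$ is a first integral. Conversely, let $f$ be a rational first integral, and let $C$ be the kernel of $D$ in $E=\C(x,Y)$. Lemma \ref{flat} gives
$$df=\sum_{i,\xi}h_{i,\xi}\Big(\frac{dY_{i,\xi}}{Y_{i,\xi}}-g_i(x,t,\xi)\,dx\Big),$$
with $h_{i,\xi}\in C$ not all zero. In $\Omega_{E/C}$ the left hand side vanishes, and the terms in $dx$ add up to an exact form. After regrouping, Lemma \ref{ros} shows that a non trivial monomial in the $Y_{i,\xi}$ is algebraic over $C$. It is then killed by $D$, which is \eqref{reson}.

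We now solve \eqref{reson}. By Vandermonde in the $\xi_\sigma^2$, the coefficients of the $x^{p+in+l}$ vanish exactly when $\nu_{i,-\xi}=-\nu_{i,\xi}$ for all $i,\xi$. Assume this, and put $S(\sigma)=\sum_i\nu_{i,\xi_\sigma}S^i\in W$. These matrices are not all zero. The coefficient of $x^j$, for $1\leq j\leq p$, vanishes exactly when $\Phi$ maps
$$v^j=\big((S(1)_j\,|\,0),\dots,(S(n)_j\,|\,0)\big)\in M^n$$
into the line $A+tB=0$.

Suppose that \eqref{reson} holds. Two matrices $zy^\intercal$ and $zy'^\intercal$ supported on column $0$ are linearly dependent. So by Proposition \ref{core}(ii), the $v^j$ are pairwise linearly dependent, and each $S(\sigma)$ has rank at most one. A non zero $S(\sigma)$ is symmetric, so it is a rational multiple of $zz^\intercal$ with $z\in\Q^p\setminus\{0\}$. As it lies in $W$, the vector $z$ is a common zero of $\mathcal Q$.

Conversely, let $z$ be such a zero. Take for $S(1)$ a non zero multiple of $zz^\intercal$ with integer coordinates in the basis $S^i$, and take $S(\sigma)=0$ for $\sigma>1$. Then \eqref{reson} holds with
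$$t=-a_z(\xi_1)/b_z(\xi_1),$$
where the denominator is non zero because $b_z\neq0$ has degree less than $2n$. We conclude with Lemma \ref{quad}.
\end{proof}

\section{Conclusion}

In the plane, a Darbouxian first integral is unique up to an affine change unless a rational one exists, so there is nothing to optimize. In dimension three one may choose in a pencil of first integrals. The best choice is an algebraic number whose degree grows with the input, and its rational coordinates can carry any Diophantine equation. This is why the dimension in Theorem \ref{thm1} is optimal.

We have not settled the Poincar\'e problem for a single vector field in dimension at least three, and our construction cannot do so. For the fields $X_V$, the existence of a rational first integral is the decidable linear condition $V\cap\Q^U\neq0$. Undecidability appears only when we ask for a second relation on the same line, or allow one parameter. The dimension is unbounded in Theorems \ref{thm2} and \ref{thm3}, and we do not know whether it can be fixed.

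\end{document}
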